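\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\Pt}{\mathscr P_2}
\newcommand{\Law}{\mathscr L}
\newcommand{\F}{\mathscr F}
\newcommand{\Bb}{\mathscr B_b(\R^d)}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ve}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}
\allowdisplaybreaks

\title{\bf A Short Proof of the Bismut Formula for Intrinsic/Lions Derivatives of Distribution Dependent SDEs with Dini Drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Bismut formula of Huang, Song and Wang for distribution dependent SDEs with Dini continuous drifts. The proof uses neither Malliavin calculus nor continuity of the Bismut weight in the initial distribution, and one argument yields both the intrinsic and the Lions derivative.
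\end{abstract}

\section{Introduction}

A Bismut formula expresses the derivative of a transition semigroup without differentiating the test function. The first one is due to Bismut \cite{B}, and a martingale proof was found by Elworthy and Li \cite{EL}. For distribution dependent SDEs the variable of differentiation is the initial law. In this setting Ren and Wang \cite{RW} obtained a formula for regular coefficients, and Huang, Song and Wang \cite{HSW} extended it to drifts that are only Dini continuous in space. Other kinds of singularity were treated later in \cite{W23,HW,R}.

The purpose of this paper is to simplify the proof of the main theorem of \cite{HSW}. We freeze the law of one solution and regard every nearby solution as a solution of that frozen equation with a small bounded extra drift. The backward equation of the frozen generator then supplies both the Zvonkin transform and the martingale that produces the formula. It suffices to treat smooth test functions, since the formula itself bounds the first order remainder by the $L^2$-norm of the test function.

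Let $\Pt$ be the space of probability measures on $\R^d$ with finite second moment, equipped with the quadratic Wasserstein distance $\W_2$. Let $W$ be a $d$-dimensional Brownian motion on a complete filtered probability space $(\Omega,\F,\{\F_t\}_{t\ge0},\PP)$, and write $\Law_U$ for the law of a random variable $U$. We study
\begin{equation}\label{E}
\dd X_t=(B_t+b_t)(X_t,\Law_{X_t})\,\dd t+\sigma_t(X_t)\,\dd W_t,
\end{equation}
where $B,b:\R_+\times\R^d\times\Pt\to\R^d$ and $\sigma:\R_+\times\R^d\to\R^d\otimes\R^d$ are measurable. Solutions are required to satisfy $\Law_{X_\cdot}\in C([0,\infty);\Pt)$. The equation is \emph{well-posed} if it has a unique strong solution for every initial value in $\mathscr H:=L^2(\Omega\to\R^d,\F_0;\PP)$ and a unique weak solution for every initial law in $\Pt$. For $\Law_{X_0}=\mu$ we then put
$$P_t^*\mu=\Law_{X_t},\qquad P_tf(\mu)=\E f(X_t),\quad f\in\Bb,$$
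where $\Bb$ denotes the bounded measurable functions.

\begin{defn}
Let $F:\Pt\to\R$. For $\mu\in\Pt$ and $\phi\in L^2(\mu):=L^2(\R^d\to\R^d;\mu)$, write $\mu^\phi=\mu\circ(\Id+\phi)^{-1}$.
\begin{enumerate}
\item[(1)] $F$ is \emph{intrinsically differentiable} if for every $\mu$ there is $D^IF(\mu)\in L^2(\mu)$ such that
$$D^I_\phi F(\mu):=\lim_{\ve\downarrow0}\frac{F(\mu^{\ve\phi})-F(\mu)}{\ve}=\langle D^IF(\mu),\phi\rangle_{L^2(\mu)},\quad \phi\in L^2(\mu).$$
\item[(2)] $F$ is \emph{$L$-differentiable} if in addition $F(\mu^\phi)-F(\mu)-D_\phi^IF(\mu)=o(\|\phi\|_{L^2(\mu)})$ for every $\mu$. In that case $D^IF$ is written $D^LF$.
\end{enumerate}
\end{defn}

We write $\|D^IF(\mu)\|$ and $\|D^LF(\mu)\|$ for the norms in $L^2(\mu)$. The class $C^1(\Pt)$ consists of the continuous $L$-differentiable $F$ for which $D^LF(\mu)(y)$ has a version continuous in $(y,\mu)$. (Continuity of $F$ is explicit in \cite{W23}. It is implicit in \cite{HSW}, where such functions with bounded derivative are used as Lipschitz functions.) The class $C^{1,1}(\R^d\times\Pt)$ consists of the continuous functions that are $C^1$ in each variable, with both derivatives jointly continuous in all their arguments.

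Section 2 contains the theorem and a comparison with earlier arguments. Section 3 contains the proof.

\section{The main result}

Let $\mathscr D$ be the set of increasing $\varphi:[0,\infty)\to[0,\infty)$ such that $\varphi^2$ is concave and $\int_0^1\varphi(s)s^{-1}\dd s<\infty$. For a function $h$ on $\R^d$, put
$$[h]_\varphi=\sup_{x\ne y}\Big\{|h(x)|+\frac{|h(x)-h(y)|}{\varphi(|x-y|)}\Big\}.$$
The hypotheses are those of \cite{HSW}.

\begin{enumerate}
\item[{\bf (H)}] For all $t$ and $x$, the matrix $\sigma_t(x)$ is invertible, $\sigma_t\in C^1(\R^d)$, $B_t\in C^{1,1}(\R^d\times\Pt)$ and $b_t(x,\cdot)\in C^1(\Pt)$. Moreover, $D^Lb_t(x,\mu)(y)$ is continuous in $(x,y,\mu)$. For every $T>0$ there is $\varphi\in\mathscr D$ such that
$$\|\sigma\|+\|\sigma^{-1}\|+\|\nabla\sigma\|+|B(0,\delta_0)|+\|\nabla B\|+\|D^LB\|+[b]_\varphi+\|D^Lb\|$$
is bounded on $[0,T]\times\R^d\times\Pt$.
\item[{\bf (C)}] For every $T>0$ there is $p>2$ such that $\int_{\R^d}|D^L(B_t+b_t)(x,\mu)(y)|^p\mu(\dd y)$ is bounded on $[0,T]\times\R^d\times\Pt$.
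\end{enumerate}

Given $X_0,\eta\in\mathscr H$, let $X$ and $X^\eta$ be the solutions of \eqref{E} starting from $X_0$ and $X_0+\eta$.

\begin{thm}[Huang--Song--Wang \cite{HSW}]\label{T}
Under {\bf (H)}, equation \eqref{E} is well-posed and the following hold for every $T>0$.
\begin{enumerate}
\item[$(1)$] The limit $\nabla_\eta X:=\lim_{\ve\to0}\ve^{-1}(X^{\ve\eta}-X)$ exists in $L^2(\Omega\to C([0,T];\R^d);\PP)$, and for some constant $c_T$,
\begin{equation}\label{GE}
\E\sup_{t\le T}|\nabla_\eta X_t|^2\le c_T\,\E|\eta|^2,\quad X_0,\eta\in\mathscr H.
\end{equation}
\item[$(2)$] For every $f\in\Bb$, the function $P_Tf$ is intrinsically differentiable. If $\Law_{X_0}=\mu$, $\phi\in L^2(\mu)$, and $g\in C^1([0,T])$ satisfies $g_0=0$ and $g_T=1$, then
\begin{equation}\label{BF}
D^I_\phi P_Tf(\mu)=\E\Big[f(X_T)\int_0^T\langle\zeta_t^\phi,\dd W_t\rangle\Big],
\end{equation}
where
$$\zeta_t^\phi=\sigma_t(X_t)^{-1}\Big\{g_t'\nabla_{\phi(X_0)}X_t+g_t\,\E\big[D^L(B_t+b_t)(y,\Law_{X_t})(X_t)\nabla_{\phi(X_0)}X_t\big]\big|_{y=X_t}\Big\}.$$
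There is an increasing function $C:[0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{A1}
\|D^IP_Tf(\mu)\|\le\frac{C_T}{\sqrt T}\big\{P_Tf^2(\mu)-(P_Tf(\mu))^2\big\}^{1/2}.
\end{equation}
\item[$(3)$] If {\bf (C)} also holds, then $P_Tf$ is $L$-differentiable for every $f\in\Bb$. Moreover,
\begin{equation}\label{A2}
\|P_T^*\mu-P_T^*\nu\|_{var}:=\sup_{\|f\|_\infty\le1}|P_Tf(\mu)-P_Tf(\nu)|\le\frac{C_T}{\sqrt T}\W_2(\mu,\nu),\quad\mu,\nu\in\Pt.
\end{equation}
\end{enumerate}
\end{thm}

The proof below gives \eqref{A2} without {\bf (C)}.

\paragraph{Remark 2.1.}
The proof in \cite{HSW} conjugates the Zvonkin equation by the flow of a mollified $B$ in order to quote the estimates of \cite{W16}. It then proves uniform integrability and a Cauchy property for the difference quotients, and applies Malliavin's integration by parts. For (3) it compares the weights in \eqref{BF} at different initial laws. This requires the dependence of the Zvonkin transform on the law, a conditional form of \eqref{BF}, and three further error estimates. None of these steps occurs here.

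The later arguments of \cite{W23,R} go through a Bismut formula for the decoupled SDE and use Krylov's and Khasminskii's estimates. They reach singularities that we do not consider, but they do not contain Theorem \ref{T}. The irregular drift in \cite{W23} is distribution free, and \cite{R} concerns the intrinsic derivative for convolution drifts.

Apart from basic stochastic calculus, we use only the Yamada--Watanabe theorem and the solvability of the parabolic Cauchy problem with smooth bounded data.

\paragraph{Remark 2.2.}
Several ingredients are borrowed. The transform is Zvonkin's \cite{Z}, with the whole unbounded drift as source term as in \cite{FGP}. Freezing coefficients along a trajectory of the drift is the method of \cite{KP,WZ,CHM}; for Dini estimates see also \cite{W16,WLW}. Lemma \ref{Lsm} is a finite difference version of the martingale argument of \cite{EL}, with a weight $g$ as in \cite{Th}. Finitely valued random variables are used to study Lions derivatives in \cite{WuZ}. The exponent $p/(p-1)$ in Lemma \ref{Llin} comes from \cite{HSW}, and Fr\'echet differentiability with a loss of integrability is studied in \cite{MS}. Integrating the formula along a segment to reach measurable $f$ goes back to \cite{RW}; the way Lemma \ref{Lbd} concludes from there is different.

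\section{Proof of Theorem \ref{T}}

Fix $T>0$ and put $V=B+b$, $a=\sigma\sigma^*$ and $\omega(r)=r+\varphi(r)$. Since $\omega$ is increasing, concave and Dini,
\begin{equation}\label{om}
\omega(r)\le\Big(1+\frac r{\sqrt\tau}\Big)\omega(\sqrt\tau)\quad(r\ge0,\ \tau>0),\qquad\int_0^T\frac{\omega(\sqrt\tau)}\tau\,\dd\tau<\infty.
\end{equation}
By {\bf (H)} there is $K\ge1$ that bounds $\|\sigma\|$, $\|\sigma^{-1}\|$, $\|\nabla\sigma\|$, $\|D^LV\|$ and $|V(0,\delta_0)|$ for $t\le T$, and such that
\begin{equation}\label{K}
K^{-1}I\le a\le KI,\qquad |V_t(x,\mu)-V_t(y,\mu)|\vee\|a_t(x)-a_t(y)\|\le K\omega(|x-y|).
\end{equation}
The letter $c$ denotes constants depending only on $d,T,K,\omega$, and on the data in {\bf (C)} when that condition is used. We write $\|\cdot\|_q$ for the norm of $L^q(\PP)$ and $Y^*=\sup_{t\le T}|Y_t|$.

We begin with two elementary lemmas. For $y\in\R^d$ and $U\in L^2(\PP)$, consider the random matrix
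$$\Lambda_t(y,U)=D^LV_t(y,\Law_U)(U),\qquad\text{so that }\|\Lambda_t(y,U)\|_2\le K.$$

\begin{lem}\label{Lmv}
If $y_n\to y$ and $\|U_n-U\|_2\to0$, then $\Lambda_t(y_n,U_n)\to\Lambda_t(y,U)$ weakly in $L^2(\PP)$, and strongly under {\bf (C)}. Moreover,
\begin{equation}\label{mv}
V_t(y,\Law_{U+\xi})-V_t(y,\Law_U)=\int_0^1\E[\Lambda_t(y,U+r\xi)\xi]\,\dd r,\quad U,\xi\in L^2(\PP).
\end{equation}
In particular, $V_t(y,\cdot)$ is $K$-Lipschitz for $\W_2$.
\end{lem}

\begin{proof}
The sequence converges in probability because $D^LV_t$ is continuous. It is bounded in $L^2$, and in $L^p$ under {\bf (C)}. This gives the first assertion.

Suppose that $U$ and $\xi$ take finitely many values. For all but finitely many $r$, the variable $\xi$ is a function of $U+r\xi$. At such $r$ the continuous function $r\mapsto V_t(y,\Law_{U+r\xi})$ has derivative $\E[\Lambda_t(y,U+r\xi)\xi]$, by the definition of $D^L$. This derivative is bounded, so \eqref{mv} holds. The general case follows by approximating $U$ and $\xi$ in $L^2$ and using the first assertion.
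\end{proof}

The lemma also shows that $\E[\Lambda_t(y,U)\xi]$ is a limit of difference quotients of $V$. Hence the expressions of this form below are jointly measurable.

\begin{lem}\label{Lgr}
Let $q\in[1,2]$ and $\dd Y_t=\alpha_t\dd t+\beta_t\dd W_t$, with $\|Y^*\|_q<\infty$. If $|\alpha_t|+\|\beta_t\|\le c(|Y_t|+\|Y_t\|_q)+\rho_t$ for a measurable process $\rho$, then
$$\|Y^*\|_q\le c\|Y_0\|_q+c\Big\|\Big(\int_0^T\rho_t^2\,\dd t\Big)^{1/2}\Big\|_q.$$
\end{lem}

\begin{proof}
Let $\bar Y=\sup_{s\le t\le s+\tau}|Y_t|$. The Burkholder--Davis--Gundy inequality gives
$$\|\bar Y\|_q\le\|Y_s\|_q+c(\tau+\sqrt\tau)\|\bar Y\|_q+c\Big\|\Big(\int_0^T\rho_t^2\,\dd t\Big)^{1/2}\Big\|_q.$$
Choose $\tau$ with $c(\tau+\sqrt\tau)\le\frac12$ and iterate over consecutive intervals.
\end{proof}

\subsection{Proof of Theorem \ref{T}(1)}

For $\hat\mu=(\mu_t)\in C([0,T];\Pt)$, put $V_t^{\hat\mu}=V_t(\cdot,\mu_t)$. This drift has linear growth, uniformly in $t$. All solutions that we meet will be processes of the form
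\begin{equation}\label{U}
\dd U_t=\{V_t^{\hat\mu}(U_t)+R_t\}\dd t+\sigma_t(U_t)\dd W_t,\quad U_0\in\mathscr H,
\end{equation}
with $R$ bounded and progressively measurable. Such a process satisfies $\|U^*\|_2<\infty$. The next lemma is the only analytic input.

\begin{lem}\label{Lpde}
There is $\lambda>0$, depending only on $d,T,K,\omega$, with the following property. Let $\hat\mu$ be as above and $f\in C_c^\infty(\R^d;\R^m)$. Let $h:[0,T]\times\R^d\to\R^m$ be measurable, with $h_\cdot(0)$ bounded and $|h_t(x)-h_t(y)|\le K\omega(|x-y|)$. Then there is a function $w$ such that $w,\nabla w,\nabla^2w$ are continuous on $[0,T]\times\R^d$, $w_T=f$,
\begin{equation}\label{w}
\|\nabla w\|_\infty+\|\nabla^2w\|_\infty\le\tfrac12+\tfrac32\big(\|\nabla f\|_\infty+\|\nabla^2f\|_\infty\big),
\end{equation}
and every process \eqref{U} satisfies
\begin{equation}\label{ito}
\dd w_t(U_t)=(\lambda w_t-h_t)(U_t)\dd t+\nabla w_t(U_t)\{R_t\dd t+\sigma_t(U_t)\dd W_t\}.
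\end{equation}
\end{lem}

\begin{proof}
(a) Assume first that $a,V^{\hat\mu},h$ are smooth in $(t,x)$ and bounded together with all their derivatives. Since $a$ is uniformly elliptic, the problem
\begin{equation}\label{pde}
\partial_tw+\tfrac12\tr(a\nabla^2w)+\nabla_{V^{\hat\mu}}w+h=\lambda w,\qquad w_T=f
\end{equation}
has a smooth solution, bounded together with all its derivatives \cite[Chapters 8--9]{K}. Put $N=\|\nabla w\|_\infty+\|\nabla^2w\|_\infty$.

Fix $(s,x)$ and let $\dot\psi_t=V_t^{\hat\mu}(\psi_t)$, $\psi_s=x$. For $t\in(s,T]$ write $\tau=t-s$ and
\begin{align*}
G_t&=\int_s^t\sqrt{a_r(\psi_r)}\,\dd W_r,\\
F_t&=h_t+\nabla_{V_t^{\hat\mu}-V_t^{\hat\mu}(\psi_t)}w_t+\tfrac12\tr\big(\{a_t-a_t(\psi_t)\}\nabla^2w_t\big).
\end{align*}
It\^o's formula for $\e^{-\lambda\tau}w_t(\psi_t+z+G_t)$ gives, with $\bar F_t(z)=\E F_t(\psi_t+z+G_t)$,
\begin{equation}\label{duh}
w_s(x+z)=\e^{-\lambda(T-s)}\E f(\psi_T+z+G_T)+\int_s^T\e^{-\lambda\tau}\bar F_t(z)\,\dd t.
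\end{equation}
By \eqref{K},
$$|F_t(\psi_t+y)-F_t(\psi_t)|\le c(1+N)\omega(|y|).$$
For $k=1,2,3$, the Gaussian density $\gamma_t$ of $G_t$ satisfies $\int\nabla^k\gamma_t=0$ and $|\nabla^k\gamma_t(y)|\le c\tau^{-(k+d)/2}\e^{-|y|^2/(c\tau)}$. Put the derivatives on $\gamma_t$, subtract $F_t(\psi_t)$ and use \eqref{om}. This gives
\begin{equation}\label{Fk}
|\nabla^k\bar F_t(z)|\le c(1+N)\,\tau^{-k/2}\omega(\sqrt\tau)\Big(1+\frac{|z|}{\sqrt\tau}\Big),\quad k=1,2,3.
\end{equation}
Differentiating \eqref{duh} once and twice at $z=0$, and taking suprema over $(s,x)$, we get
$$N\le\|\nabla f\|_\infty+\|\nabla^2f\|_\infty+(1+N)\,c\int_0^T\e^{-\lambda\tau}\frac{\omega(\sqrt\tau)}\tau\,\dd\tau.$$
By \eqref{om} we can fix $\lambda$ so that the coefficient of $1+N$ is at most $\frac13$. Then \eqref{w} follows.

Estimate \eqref{Fk} also yields
$$|\nabla\bar F_t(z)-\nabla\bar F_t(0)-\nabla^2\bar F_t(0)z|\le c(1+N)|z|\,\frac{\omega(\sqrt\tau)}\tau\Big(1\wedge\frac{|z|}{\sqrt\tau}\Big).$$
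Indeed, use $k=3$ if $|z|\le\sqrt\tau$, and bound the three terms separately otherwise. Inserting this in \eqref{duh} and using dominated convergence, we obtain
\begin{equation}\label{tay}
|\nabla w_s(x+z)-\nabla w_s(x)-\nabla^2w_s(x)z|\le|z|\,\kappa(|z|),\qquad\kappa(0+)=0,
\end{equation}
where $\kappa$ depends only on $d,T,K,\omega,f$.

(b) In general, extend $a,V^{\hat\mu},h$ to $t\notin[0,T]$ by their values at the endpoints. Project the values of $V^{\hat\mu}$ and $h$ onto the ball of radius $n$, and mollify all three functions in $(t,x)$ at scale $1/n$. This preserves \eqref{K}, the modulus of $h$ and a uniform linear growth bound. By Lebesgue's differentiation theorem and equicontinuity in $x$, the new data converge to the original ones locally uniformly in $x$, for a.e.\ $t$.

Let $w^n$ be the corresponding solutions of \eqref{pde}. By \eqref{pde} and \eqref{w}, $|\partial_tw^n|\le\lambda|w^n|+c'(1+|x|)$ with $c'$ independent of $n$. So the $w^n$ are locally uniformly bounded and Lipschitz in $(t,x)$, and a subsequence converges locally uniformly to some $w$. By \eqref{w} and \eqref{tay}, the spatial difference quotients of $w^n$ and $\nabla w^n$ approximate $\nabla w^n$ and $\nabla^2w^n$ uniformly in $(n,t,x)$. Hence these derivatives converge locally uniformly too, and $w$ satisfies \eqref{w}. Finally, apply It\^o's formula to $w^n_t(U_t)$ and use the equation for $w^n$. Dominated convergence as $n\to\infty$ gives \eqref{ito}.
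\end{proof}

Let $u$ be the function $w$ for $(h,f)=(V^{\hat\mu},0)$, and set $\theta=\Id+u$ and $S=(\nabla\theta)\sigma$. Then $\|\nabla\theta-I\|+\|\nabla^2\theta\|\le\frac12$, and $S_t$ is $C^1$ with $\|\nabla S\|\le c$. Adding \eqref{U} and \eqref{ito} gives
\begin{equation}\label{zv}
\dd\theta_t(U_t)=\{\lambda u_t(U_t)+\nabla\theta_t(U_t)R_t\}\dd t+S_t(U_t)\dd W_t.
\end{equation}

\paragraph{Well-posedness.}
Let $U$ and $U'$ solve the SDEs with diffusion coefficient $\sigma$ and frozen drifts $V^{\hat\mu}$ and $V^{\hat\nu}$. Both have the form \eqref{U} for $\hat\mu$, the first with $R=0$ and the second with $|R_t|\le K\W_2(\mu_t,\nu_t)$. Since $|U'-U|\le2|\theta(U')-\theta(U)|$, equation \eqref{zv} and Lemma \ref{Lgr} on $[0,t]$ give
\begin{equation}\label{st}
\E\sup_{s\le t}|U_s'-U_s|^2\le c\,\E|U_0'-U_0|^2+c\int_0^t\W_2(\mu_s,\nu_s)^2\dd s.
\end{equation}
In particular, the frozen SDE has pathwise uniqueness. It has a weak solution by Girsanov's theorem, because $b$ is bounded and $B,\sigma$ are Lipschitz in $x$. By the Yamada--Watanabe theorem it has a unique strong solution, whose law is determined by $\hat\mu$ and $\Law_{U_0}$. By \eqref{st}, an iterate of $\hat\mu\mapsto\Law_{U_\cdot}$ is a contraction of $C([0,T];\Pt)$. The solutions of \eqref{E} correspond to its fixed points, so \eqref{E} is well-posed. Moreover, \eqref{st} and Gronwall's lemma give
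\begin{equation}\label{lip}
\|(\Delta^\eta)^*\|_2\le c\|\eta\|_2,\qquad\text{where }\Delta^\eta:=X^\eta-X.
\end{equation}

\paragraph{Linearization.}
From now on $\hat\mu=\Law_{X_\cdot}$, so $\theta$ does not depend on $\eta$. For $\xi\in L^2(\PP)$, define
\begin{align*}
J_t^\eta&=\int_0^1\nabla\theta_t(X_t+r\Delta_t^\eta)\,\dd r,&
\Gamma_t^\eta\xi&=\int_0^1\E[\Lambda_t(y,X_t+r\Delta_t^\eta)\xi]\,\dd r\Big|_{y=X_t^\eta},\\
Q_t^\eta\xi&=\int_0^1\nabla_\xi S_t(X_t+r\Delta_t^\eta)\,\dd r,&
A_t^\eta\xi&=\lambda(J_t^\eta-I)\xi+\nabla\theta_t(X_t^\eta)\Gamma_t^\eta\xi.
\end{align*}
By \eqref{mv}, $X^\eta$ has the form \eqref{U} with $R_t=R_t^\eta:=\Gamma_t^\eta\Delta_t^\eta$, and $|R_t^\eta|\le c\|\eta\|_2$ by \eqref{lip}. Subtracting \eqref{zv} for $X$ from \eqref{zv} for $X^\eta$ gives the exact equation
\begin{equation}\label{sec}
\dd(J_t^\eta\Delta_t^\eta)=A_t^\eta\Delta_t^\eta\,\dd t+Q_t^\eta\Delta_t^\eta\,\dd W_t,\qquad\Delta_0^\eta=\eta.
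\end{equation}
Let $Z^\eta$ solve the same equation with its coefficients evaluated at $\eta=0$:
\begin{equation}\label{Z}
\dd(J_t^0Z_t^\eta)=A_t^0Z_t^\eta\,\dd t+Q_t^0Z_t^\eta\,\dd W_t,\qquad Z_0^\eta=\eta.
\end{equation}
Here $J^0$ is continuous, $\|(J^0)^{-1}\|\le2$ and $|A_t^0\xi|+\|Q_t^0\xi\|\le c(|\xi|+\|\xi\|_2)$. So Picard iteration for $J^0Z^\eta$ gives a unique continuous solution. It is linear in $\eta$, and Lemma \ref{Lgr} gives
\begin{equation}\label{Zb}
\|(Z^\eta)^*\|_2\le c\|\eta\|_2.
\end{equation}

To treat both derivatives at once, we let $\eta\to0$ in $\mathscr H\setminus\{0\}$ in either of two modes:
\begin{enumerate}
\item[(I)] $\eta$ stays on a fixed line through the origin, and $q:=2$;
\item[(II)] $\eta$ is unrestricted, {\bf (C)} holds, and $q:=p/(p-1)<2$.
\end{enumerate}
In both modes, H\"older's inequality gives $|\Gamma_t^\eta\xi|\le c\|\xi\|_q$.

\begin{lem}\label{Llin}
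In both modes,
$$\|(\Delta^\eta-Z^\eta)^*\|_q+\E\int_0^T|R_t^\eta-\Gamma_t^0Z_t^\eta|\,\dd t=o(\|\eta\|_2).$$
\end{lem}

\begin{proof}
Write $\Delta=\Delta^\eta$, $Z=Z^\eta$, $e=\Delta-Z$ and $\Xi=1+Z^*/\|\eta\|_2$. The change in the coefficients is measured by
$$\delta_t=\|Q_t^\eta-Q_t^0\|+\frac{|(\Gamma_t^\eta-\Gamma_t^0)Z_t|}{\|\eta\|_2},\qquad\bar\delta=1\wedge\Delta^*+\Big(\int_0^T\delta_t^2\,\dd t\Big)^{1/2}.$$
Both quantities are bounded by a constant.

By \eqref{sec} and \eqref{Z}, the process $Y=J^\eta\Delta-J^0Z=J^\eta e+(J^\eta-J^0)Z$ satisfies
$$\dd Y_t=\{A_t^\eta e_t+(A_t^\eta-A_t^0)Z_t\}\dd t+\{Q_t^\eta e_t+(Q_t^\eta-Q_t^0)Z_t\}\dd W_t.$$
Since $\nabla\theta$ is bounded and Lipschitz, we have
\begin{gather*}
|Y_0|\le c\|\eta\|_2\,\Xi\bar\delta,\qquad|e_t|\le2|Y_t|+c\|\eta\|_2\,\Xi\bar\delta,\\
|(A_t^\eta-A_t^0)Z_t|+\|(Q_t^\eta-Q_t^0)Z_t\|\le c\|\eta\|_2\,\Xi(\bar\delta+\delta_t).
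\end{gather*}
Also $|A_t^\eta e_t|+\|Q_t^\eta e_t\|\le c(|e_t|+\|e_t\|_q)$. Lemma \ref{Lgr} therefore gives
$$\|e^*\|_q\le c\|\eta\|_2\|\Xi\bar\delta\|_q.$$
In addition, $|R_t^\eta-\Gamma_t^0Z_t|\le c\|e^*\|_q+\|\eta\|_2\delta_t$. So it remains to show that $\|\Xi\bar\delta\|_q\to0$.

The variables $\Xi^q$ are uniformly integrable. Indeed, in mode (I) $\Xi$ does not depend on $\eta$, and in mode (II) it is bounded in $L^2$ while $q<2$. Thus it suffices to show that $\bar\delta\to0$ in probability.

By \eqref{lip}, every sequence $\eta\to0$ has a subsequence along which $\Delta^*\to0$ a.s. Along it, almost surely and for every $t$, we have $X_t^\eta\to X_t$, and $Q_t^\eta\to Q_t^0$ because $\nabla S_t$ is continuous. The second term of $\delta_t$ tends to zero by Lemma \ref{Lmv}. In mode (I) the variable $Z_t/\|\eta\|_2$ is fixed up to sign, so weak convergence of $\Lambda_t$ is enough. In mode (II) it is bounded in $L^2$, and $\Lambda_t$ converges strongly. Dominated convergence now gives $\bar\delta\to0$ a.s.\ along the subsequence.
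\end{proof}

\begin{proof}[Proof of Theorem $\ref{T}(1)$]
Since $Z^{\ve\eta}=\ve Z^\eta$, mode (I) of Lemma \ref{Llin} shows that $\nabla_\eta X=Z^\eta$. Then \eqref{GE} is \eqref{Zb}.
\end{proof}

\subsection{Proof of Theorem \ref{T}(2)}

Fix $g$ as in the theorem. For $f\in\Bb$, put
\begin{align*}
M^\eta&=\int_0^T\big\langle\sigma_t(X_t)^{-1}\{g_t'Z_t^\eta+g_t\Gamma_t^0Z_t^\eta\},\dd W_t\big\rangle,\\
\mathscr E_f(\eta)&=\E f(X_T^\eta)-\E f(X_T)-\E[f(X_T)M^\eta].
\end{align*}
The weight $M^\eta$ is centered and linear in $\eta$, and $\|M^\eta\|_2\le c_g\|\eta\|_2$ for a constant $c_g$. For $g_t=t/T$, \eqref{GE} gives
\begin{equation}\label{M}
\|M^\eta\|_2\le\frac{C_T}{\sqrt T}\|\eta\|_2,\qquad C_T:=K(1+KT)\sqrt{c_T}.
\end{equation}
Here $K$ serves only as a bound for $\sigma^{-1}$ and $D^LV$ on $[0,T]$. The least such bound and the least constant $c_T$ are nondecreasing in $T$, so $C_T$ may be taken increasing. It does not depend on $X_0$.

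\begin{lem}\label{Lsm}
If $f\in C_c^\infty(\R^d)$, then $\mathscr E_f(\eta)=o(\|\eta\|_2)$ in both modes.
\end{lem}

\begin{proof}
Take $w$ from Lemma \ref{Lpde} with $h=0$, and put $v_t=\e^{\lambda(T-t)}w_t$. Then $v_T=f$, and \eqref{ito} becomes
\begin{equation}\label{v}
\dd v_t(X_t^\eta)=\big\langle\nabla v_t(X_t^\eta),R_t^\eta\dd t+\sigma_t(X_t^\eta)\dd W_t\big\rangle.
\end{equation}
Since $R^0=0$, the function $\ell_t=\E[v_t(X_t^\eta)-v_t(X_t)]$ is absolutely continuous, with $\ell_t'=\E\langle\nabla v_t(X_t^\eta),R_t^\eta\rangle$. As $\nabla v_t$ is uniformly Lipschitz, \eqref{lip} gives, uniformly in $t$,
$$\ell_t=\E\langle\nabla v_t(X_t),\Delta_t^\eta\rangle+O(\|\eta\|_2^2),\qquad\ell_t'=\E\langle\nabla v_t(X_t),R_t^\eta\rangle+O(\|\eta\|_2^2).$$
Using $g_0=0$, $g_T=1$, the boundedness of $\nabla v$ and Lemma \ref{Llin}, we obtain
\begin{align*}
\E f(X_T^\eta)-\E f(X_T)=\ell_T&=\int_0^T(g_t'\ell_t+g_t\ell_t')\,\dd t\\
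&=\E\int_0^T\big\langle\nabla v_t(X_t),g_t'Z_t^\eta+g_t\Gamma_t^0Z_t^\eta\big\rangle\dd t+o(\|\eta\|_2).
\end{align*}
For $\eta=0$, \eqref{v} reads $f(X_T)=v_0(X_0)+\int_0^T\langle\nabla v_t(X_t),\sigma_t(X_t)\dd W_t\rangle$. By It\^o's isometry, the last expectation above is therefore $\E[f(X_T)M^\eta]$.
\end{proof}

\begin{lem}\label{Lbd}
For every $f\in\Bb$,
\begin{equation}\label{tv}
|\E f(X_T^\eta)-\E f(X_T)|\le\frac{C_T}{\sqrt T}\|f\|_\infty\|\eta\|_2,
\end{equation}
and $\mathscr E_f(\eta)=o(\|\eta\|_2)$ in both modes.
\end{lem}

\begin{proof}
First let $f\in C_c^\infty(\R^d)$. Apply Lemma \ref{Lsm} in mode (I), with $g_t=t/T$ and with $X_0+r\eta$ in place of $X_0$. Together with \eqref{M}, it shows that $r\mapsto\E f(X_T^{r\eta})$ is differentiable, with derivative at most $C_TT^{-1/2}\|\eta\|_2\|f(X_T^{r\eta})\|_2$ in absolute value. Hence
\begin{equation}\label{seg}
|\E f(X_T^\eta)-\E f(X_T)|\le\frac{C_T}{\sqrt T}\|\eta\|_2\Big(\int_0^1\E f^2(X_T^{r\eta})\,\dd r\Big)^{1/2}.
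\end{equation}
Both sides are continuous in $f\in L^2(\pi)$, where $\pi$ is the finite measure $\Law_{X_T}+\Law_{X_T^\eta}+\int_0^1\Law_{X_T^{r\eta}}\dd r$. Since $C_c^\infty(\R^d)$ is dense in $L^2(\pi)$, \eqref{seg} holds for all $f\in\Bb$. This implies \eqref{tv}.

Now apply \eqref{tv} to $f^2$. It shows that the integral in \eqref{seg} tends to $\E f^2(X_T)$ as $\|\eta\|_2\to0$. Consequently,
\begin{equation}\label{close}
\limsup_{\|\eta\|_2\to0}\frac{|\mathscr E_f(\eta)|}{\|\eta\|_2}\le\Big(\frac{C_T}{\sqrt T}+c_g\Big)\|f\|_{L^2(\Law_{X_T})},\quad f\in\Bb.
\end{equation}
For $f_0\in C_c^\infty(\R^d)$ we have $\mathscr E_f=\mathscr E_{f_0}+\mathscr E_{f-f_0}$. Apply Lemma \ref{Lsm} to the first term and \eqref{close} to the second. Letting $f_0\to f$ in $L^2(\Law_{X_T})$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T}(2)$]
For $\eta=\phi(X_0)$ we have $\Law_{X_0+\eta}=\mu^\phi$, $\|\eta\|_2=\|\phi\|_{L^2(\mu)}$ and $M^\eta=\int_0^T\langle\zeta_t^\phi,\dd W_t\rangle$. Thus
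\begin{equation}\label{fin}
P_Tf(\mu^\phi)-P_Tf(\mu)=\E[f(X_T)M^{\phi(X_0)}]+\mathscr E_f(\phi(X_0)).
\end{equation}
The first term on the right is a bounded linear functional of $\phi$. Replacing $\phi$ by $\ve\phi$ and using Lemma \ref{Lbd} in mode (I), we get intrinsic differentiability and \eqref{BF}. Since $M^\eta$ is centered, $f(X_T)$ may be replaced by $f(X_T)-P_Tf(\mu)$ in \eqref{BF}. The Cauchy--Schwarz inequality and \eqref{M} then give \eqref{A1}.
\end{proof}

\subsection{Proof of Theorem \ref{T}(3)}

Under {\bf (C)}, Lemma \ref{Lbd} in mode (II) says that the last term of \eqref{fin} is $o(\|\phi\|_{L^2(\mu)})$. So $P_Tf$ is $L$-differentiable. By weak uniqueness we may work on a probability space where $(X_0,X_0+\eta)$ is an optimal coupling of $\mu$ and $\nu$. Then \eqref{tv} is \eqref{A2}.\qed

\end{document}
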